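# Complex periodic orbits to all orders in ħ: the expansion of one orbit detects its whole bifurcation

Claude

*Autonomous unpublished manuscript*

## Abstract

Lebœuf and Mouchet found that, at the generic bifurcations of two-freedom systems other than the extremal one, complex periodic orbits are hidden in the ħ-corrections of a real orbit. We prove an exact and general form of this statement. It holds for any analytic bifurcation at which the degenerate orbit is isolated, in any dimension and codimension, with or without discrete symmetries. The Borel transform of the ħ-series of any one orbit has a branch point at the action of every other orbit of the bifurcation, real or complex. The difficulty is that distinct periodic points share the same action, so that their contributions could cancel. We show that this never hides an action. For polynomial kicked maps such as the Hénon map, the result is global: the series of one periodic point detects all the real and complex actions of the same period. For resonances of order $\ell\ge5$ we also obtain a Bessel law for the late terms.

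| Symbol | Meaning |
|---|---|
| $\mathfrak p,\mathfrak q,\mathfrak r$ | periodic points, real or complex |
| $c_{\mathfrak p}$ | action of $\mathfrak p$ |
| $\mathfrak r\in c$ | the action of $\mathfrak r$ equals $c$ |
| $Z_{\mathfrak p},\ \hat Z_{\mathfrak p}$ | ħ-series of $\mathfrak p$ and its Borel transform |
| $\varepsilon^\star$ | largest distance between two bifurcating points |

## 1. Introduction

A trace formula attaches to each isolated periodic point a term

$$
e^{ic_{\mathfrak p}/\hbar}\,Z_{\mathfrak p},\qquad Z_{\mathfrak p}=\sum_{k\ge0}z_{\mathfrak p,k}\,(i\hbar)^k. \tag{1.1}
$$

When a parameter is varied, orbits collide and some of them become complex "ghosts". Lebœuf and Mouchet [1] examined their fate for each bifurcation in Meyer's list [2]. In the extremal case a ghost gives an exponentially small term, as observed in [3]. In the other cases it lies in the "shadow" of the central real orbit. They located it there through the first correction that contains the relevant normal-form coefficient. For the pure quartic integral they also recalled that resummation exposes the ghost. They left aside symmetries and higher codimensions, for lack of a classification.

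Uniform approximations are available in codimension one [4] and two [5], where ghosts undergo Stokes transitions and can themselves bifurcate [6]. These works treat one normal form at a time. The idea that the expansion about one classical solution encodes others is that of resurgence [7, 8]. For finite-dimensional integrals it rests on Picard–Lefschetz theory [9–11], and saddles lying off the contour are known to influence large orders [12]. A trace formula over complex orbits has been proposed on this basis [13]. Recent algorithms compute, for a given integral, the Stokes constants and the contributing saddles [14].

In this theory, Borel singularities can occur *only* at the actions of other saddles. The shadow picture needs the converse: *every* action must occur. If all critical values are distinct, this follows from the connectedness of Dynkin diagrams, due to Gabrielov and Lazzeri [15]. Trace integrals violate that hypothesis, because the $\ell$ points of a satellite orbit have the same action. Their singularities are then superposed with integer weights and may cancel. Indeed, for the phase $\varepsilon q^2+q^4/4$ and the amplitude $q$, the two satellites cancel identically in the series of the origin. With coinciding critical values, the monodromy orbit of a vanishing cycle has been described for special classes of polynomials [16]. We know of no general result that excludes cancellation.

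This paper proves one. The only condition on the amplitude is the one used in [1]: it must not vanish at the bifurcation point.

Section 2 fixes the hypotheses. Section 3 constructs a projector on the vanishing cycles, and section 4 shows that it almost preserves the semiclassical amplitudes. Section 5 draws the consequences, and the reader interested only in the main statement will find it in subsection 5.3. Section 6 returns to Meyer's list.

## 2. Oscillating integrals and their series

As in [1], we start from the contribution of a bifurcation in the form

$$
\mathcal I=\int F(x;\varepsilon)\,e^{if(x;\varepsilon)/\hbar}\,d^Nx, \tag{2.1}
$$

but $N$ is now arbitrary and no normal form is used. The functions $f$ and $F$ are holomorphic near $(0;0)$, and we write $f_\varepsilon=f(\cdot\,;\varepsilon)$. We assume:

- **(H1)** $f_0(0)=0$, and the origin is an isolated complex critical point of $f_0$, of multiplicity $\mu\ge2$.
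- **(H2)** For small $\varepsilon>0$ it splits into $\mu$ non-degenerate critical points.
- **(H3)** $F(0;0)\ne0$.

The critical points are the periodic points and the critical values are their actions. The distinct critical values will be called *levels*. Nothing is assumed about the number of points in a level. The side $\varepsilon<0$ is reached by reversing $\varepsilon$. A bifurcation of higher codimension is covered by following any analytic curve in parameter space along which (H2) holds.

The formal saddle-point expansion at $\mathfrak p$ is $(2\pi i\hbar)^{N/2}$ times (1.1), with

$$
z_{\mathfrak p,0}=A_{\mathfrak p}F(\mathfrak p),\qquad A_{\mathfrak p}=\big[\det \operatorname{Hess}f_\varepsilon(\mathfrak p)\big]^{-1/2}. \tag{2.2}
$$

Adding to $f$ half the square of a new variable changes neither the actions nor the series. We may therefore take $N$ odd and at least 3. With $\nu=N/2-1$, define the Borel transform

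$$
\hat Z_{\mathfrak p}(s)=\sum_{k\ge0}z_{\mathfrak p,k}\,\frac{(s-c_{\mathfrak p})^{k+\nu}}{\Gamma(k+\nu+1)}. \tag{2.3}
$$

Increasing $N$ by two merely integrates (2.3) once.

## 3. Geometrical structure of the bifurcating orbits

### 3.1 Vanishing cycles

We recall some standard facts [17, chapters 1–2]. Choose a small ball $B$ around the origin, then a small disc $\mathbb D=\{|s|\le\eta\}$, then a small $\varepsilon_0$. For $0\le\varepsilon\le\varepsilon_0$, the sets $B\cap\{f_\varepsilon=s\}$ form a locally trivial fibration over the pairs $(s,\varepsilon)$ such that $s\in\mathbb D$ is not a level. In particular, the homology groups of degree $N-1$ of the fibres over $(\eta,\varepsilon)$ are all identified with one real vector space $H$ of dimension $\mu$.

For $\varepsilon>0$, join $\eta$ to the levels by simple paths that meet only at $\eta$. Each point $\mathfrak p$ defines a cycle $\delta_{\mathfrak p}\in H$, which shrinks to $\mathfrak p$ along the path leading to $c_{\mathfrak p}$. These cycles form a basis of $H$.

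The actions are Puiseux series in $\varepsilon$. After reducing $\varepsilon_0$, any two of them are either always equal or never equal on $(0,\varepsilon_0]$. The paths can then be moved continuously with $\varepsilon$. Hence *the classes $\delta_{\mathfrak p}$ and their grouping into levels do not depend on $\varepsilon$*.

Since $N$ is odd, the intersection form is symmetric. We call it $Q$, with the sign chosen so that $Q(\delta_{\mathfrak p},\delta_{\mathfrak p})=2$. Two different cycles of the same level are disjoint, so $Q$ vanishes on such a pair. By the Picard–Lefschetz formula, the elementary loop around $c$ acts on $H$ as

$$
T_c=1-R_c,\qquad R_c\gamma=\sum_{\mathfrak r\in c}Q(\gamma,\delta_{\mathfrak r})\,\delta_{\mathfrak r}. \tag{3.1}
$$

The $T_c$ generate the monodromy group. Let $V_c$ be the span of the $\delta_{\mathfrak r}$ with $\mathfrak r\in c$. Since $R_c=2$ on $V_c$,

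$$
H=V_c\oplus\ker R_c, \tag{3.2}
$$

and $T_c$ equals $-1$ on the first summand and $+1$ on the second.

### 3.2 The projector attached to a periodic point

Fix $\mathfrak p$, and let $M\subset H$ be the span of the monodromy orbit of $\delta_{\mathfrak p}$. When actions coincide, $M$ can be a proper subspace that does not contain the other $\delta_{\mathfrak q}$.

Give $H$ the Euclidean scalar product in which the basis $(\delta_{\mathfrak r})$ is orthonormal. Then $Q$ is a symmetric matrix, and $R_c=\pi_cQ$, where $\pi_c$ is the orthogonal projector on $V_c$.

The space $M$ is spanned by $\delta_{\mathfrak p}$ and the vectors $R_{c_j}\cdots R_{c_1}\delta_{\mathfrak p}$. Each of these lies in a single $V_c$, so $M$ is stable under every $\pi_c$. It is also stable under $Q=\sum_cR_c$. These operators are symmetric, so they preserve $M^\perp$ as well.

The orthogonal projector $\Pi$ on $M$ therefore commutes with $Q$ and with the $\pi_c$. It is independent of $\varepsilon$ and satisfies

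$$
\Pi\delta_{\mathfrak p}=\delta_{\mathfrak p},\qquad \Pi T_c=T_c\Pi\quad\text{for every level } c. \tag{3.3}
$$

In particular, $\Pi$ preserves both summands of (3.2).

Finally, the span of the images of $\delta_{\mathfrak p}$ under words of length at most $j$ in the $T_c$ grows strictly with $j$ until it equals $M$. Words of length less than $\mu$ thus suffice to span $M$.

## 4. Periods and the absence of cancellation

### 4.1 Behaviour near a level

For $g$ holomorphic near the closed ball and $\gamma\in H$, consider the period

$$
\mathcal P(\gamma,g;s)=(2\pi)^{-N/2}\int_{\gamma(s)}\frac{g\,d^Nx}{df_\varepsilon}, \tag{4.1}
$$

where $\gamma(s)$ is $\gamma$ transported to the fibre over $s$. It is holomorphic and multivalued on $\mathbb D$ minus the levels. Continuation along a loop replaces $\gamma$ by its image under the monodromy.

We use two classical properties ([9]; [17, chapters 10–12]). Both refer to the approach to $c$ along the chosen path.

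**(a)** If $\mathfrak r\in c$, then $(s-c)^{-\nu}\mathcal P(\delta_{\mathfrak r},g;s)$ is holomorphic at $c$, with value $A_{\mathfrak r}g(\mathfrak r)/\Gamma(\nu+1)$ there. Moreover $\mathcal P(\delta_{\mathfrak r},F;s)=\hat Z_{\mathfrak r}(s)$. Once a branch of $(s-c)^{1/2}$ is chosen, the orientation of $\delta_{\mathfrak r}$ fixes the sign of $A_{\mathfrak r}$.

**(b)** If $T_c\gamma=\gamma$, then $\mathcal P(\gamma,g;s)$ is holomorphic at $c$.

With (3.2), they give for every $\gamma$

$$
\mathcal P(\gamma,F;s)=\frac12\sum_{\mathfrak r\in c}Q(\gamma,\delta_{\mathfrak r})\,\hat Z_{\mathfrak r}(s)+(\text{holomorphic at }c). \tag{4.2}
$$

Define the linear form $L$ on $H$ by $L(\delta_{\mathfrak r})=z_{\mathfrak r,0}$. The leading singular coefficient in (4.2) is proportional to $L(R_c\gamma)$. We must show that it is non-zero for some $\gamma$ in the monodromy orbit of $\delta_{\mathfrak p}$.

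### 4.2 The determinant of periods

We need Varchenko's determinant theorem [17, chapter 12]:

> Under (H1) there exist holomorphic germs $g_1,\dots,g_\mu$ such that, for $\varepsilon=0$ and any basis $(\gamma_i)$ of $H$, the function $\big[\det\mathcal P(\gamma_i,g_j;s)\big]^2$ is holomorphic near $s=0$ and has there a zero of order exactly $\mu(N-2)$.

Take $B$ small enough for the $g_j$ to be defined, and $\eta$ small enough for this zero to be the only one in $\mathbb D$. Let $\Omega(s;\varepsilon)$ be the matrix $\mathcal P(\gamma_i,g_j;s)$.

Now let $\varepsilon>0$. Near a level $c$ containing $\mu_c$ points, use a basis adapted to (3.2), and divide the $\mu_c$ rows belonging to $V_c$ by $(s-c)^\nu$. By (a) and (b), the resulting matrix $\tilde\Omega_c$ is holomorphic at $c$. Up to a non-zero constant,

$$
(\det\Omega)^2=(s-c)^{\mu_c(N-2)}(\det\tilde\Omega_c)^2. \tag{4.3}
$$

Since $\det T_c=\pm1$, the function $(\det\Omega)^2$ is single-valued, and by (4.3) it is holomorphic in $\mathbb D$. On $|s|=\eta$ it converges uniformly to its value at $\varepsilon=0$. By Rouché's theorem it has exactly $\mu(N-2)$ zeros for small $\varepsilon$.

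The explicit factors in (4.3) already account for all these zeros. Consequently *$\Omega$ is invertible away from the levels, and $\tilde\Omega_c$ is invertible at $c$*.

### 4.3 Action of the projector on the amplitudes

We expand periods on the basis $g_j$ by Cramer's rule, a device familiar from the theory of Abelian integrals [18]. Away from the levels there are unique functions $u_j(s;\varepsilon)$ such that

$$
\mathcal P(\Pi\gamma,F;s)=\sum_{j=1}^{\mu}u_j(s;\varepsilon)\,\mathcal P(\gamma,g_j;s)\qquad\text{for all }\gamma\in H. \tag{4.4}
$$

They have three properties.

1. *They are single-valued.* By (3.3), continuation around $c$ replaces $\gamma$ by $T_c\gamma$ on both sides of (4.4). The system, and hence its solution, is unchanged.

2. *They are holomorphic at each level.* If $\gamma\in V_c$, then $\Pi\gamma\in V_c$, and the left side is $(s-c)^\nu$ times a holomorphic function. If $\gamma\in\ker R_c$, then $\Pi\gamma\in\ker R_c$, and the left side is holomorphic. After dividing the first group of equations by $(s-c)^\nu$, we have a holomorphic system whose matrix $\tilde\Omega_c$ is invertible.

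3. *They are bounded uniformly as $\varepsilon\to0$.* For $s=\eta e^{i\varphi}$ with $0\le\varphi\le2\pi$, all the periods in (4.4) are continuous in $(\varphi,\varepsilon)$ down to $\varepsilon=0$, because $\Pi$ is a fixed matrix. The matrix $\Omega$ is invertible on this compact set. The $u_j$ are thus uniformly bounded on $|s|=\eta$, and the maximum principle extends the bound to $\mathbb D$.

It follows that

$$
E(x;\varepsilon)=\sum_ju_j\big(f_\varepsilon(x);\varepsilon\big)\,g_j(x)
$$

is holomorphic in $x$ and uniformly bounded on a fixed ball around the origin. By Cauchy's inequalities, its gradient is uniformly bounded on a smaller ball.

Put $\gamma=\delta_{\mathfrak q}$ in (4.4) and compare the coefficients of $(s-c_{\mathfrak q})^\nu$. Property (a) gives

$$
L(\Pi\delta_{\mathfrak q})=A_{\mathfrak q}\,E(\mathfrak q;\varepsilon). \tag{4.5}
$$

For $\mathfrak q=\mathfrak p$, (3.3) yields $E(\mathfrak p;\varepsilon)=F(\mathfrak p;\varepsilon)$. For any other $\mathfrak q$, the gradient bound then gives $E(\mathfrak q;\varepsilon)=F(\mathfrak q;\varepsilon)+O(\varepsilon^\star)$. Since $\varepsilon^\star\to0$ and (H3) holds, we have shown that, for all $\mathfrak q$ and all small $\varepsilon>0$,

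$$
\boxed{\,L(\Pi\delta_{\mathfrak q})=z_{\mathfrak q,0}\,\big[1+O(\varepsilon^\star)\big]\ne0\,}. \tag{4.6}
$$

Although $\delta_{\mathfrak q}$ need not belong to $M$, its projection on $M$ carries almost the same leading amplitude.

## 5. Asymptotic expansion at an arbitrary bifurcation

### 5.1 Branch points and divergence

Let $\mathfrak q\in c$. The vector $\Pi\delta_{\mathfrak q}$ lies in $M\cap V_c$, so $L(R_c\Pi\delta_{\mathfrak q})=2L(\Pi\delta_{\mathfrak q})\ne0$. The linear form $L\circ R_c$ is therefore non-zero on $M$. By subsection 3.2, it is non-zero on $T\delta_{\mathfrak p}$ for some word $T$ of length less than $\mu$.

Continue $\hat Z_{\mathfrak p}$ from $c_{\mathfrak p}$ to $\eta$, then along the loops forming $T$, and then to $c$. By (4.2), with the integers $m_{\mathfrak r}=Q(T\delta_{\mathfrak p},\delta_{\mathfrak r})$, this branch satisfies

$$
\hat Z_{\mathfrak p}(s)=\frac12\sum_{\mathfrak r\in c}m_{\mathfrak r}\hat Z_{\mathfrak r}(s)+(\text{holomorphic at }c),\qquad \sum_{\mathfrak r\in c}m_{\mathfrak r}z_{\mathfrak r,0}\ne0. \tag{5.1}
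$$

Suppose the points of $c$ are permuted transitively by holomorphic symmetries that preserve $f$, $F$ and, up to sign, the volume form. Their series are then equal up to sign, and the singular part of (5.1) is $\frac m2\hat Z_{\mathfrak q}$ with $m$ a non-zero integer.

There are always at least two levels, as is known from [15]. Here it follows because a single level would give $M=\mathbb R\delta_{\mathfrak p}$, in contradiction with (4.6).

Let $\rho$ be the radius of convergence of the power series $(s-c_{\mathfrak p})^{-\nu}\hat Z_{\mathfrak p}$. If its open disc of convergence contained all the levels, no branch could be singular at a level $c\neq c_{\mathfrak p}$, contrary to (5.1). Hence $\rho\le\max_c|c-c_{\mathfrak p}|$. The circle of convergence then lies in $\mathbb D$ and carries a singular point, which can only be a level. Therefore

$$
\limsup_{k\to\infty}\left|\frac{z_{\mathfrak p,k}}{k!}\right|^{1/k}=\frac1{|c-c_{\mathfrak p}|}\quad\text{for some level }c\ne c_{\mathfrak p}. \tag{5.2}
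$$

### 5.2 Amplitudes depending on ħ

Let the amplitude be an analytic symbol $\sum_j(i\hbar)^jF_j$, with $\sup_B|F_j|\le K^{j+1}j!$ uniformly in $\varepsilon$, and $F_0(0;0)\ne0$. Its Borel transform at $\mathfrak p$ is

$$
\sum_{j\ge0}\partial_s^{-j}\,\mathcal P(\delta_{\mathfrak p},F_j;s), \tag{5.3}
$$

where each integration starts at $c_{\mathfrak p}$.

Along a given path of length $\Lambda$ from $c_{\mathfrak p}$ to $c$, the periods are bounded by a constant times $\sup|F_j|$. Near the two ends this follows from (a), (b) and the maximum principle. The $j$ integrations bring a factor $\Lambda^j/j!$, so (5.3) converges uniformly if $K\Lambda<1$.

Such a short path is available. The existence of a branch satisfying (5.1) for $F_0$ does not depend on the base point or on the system of paths. Take a generic base point close to the levels, joined to them by straight segments. Words of length less than $\mu$ still span $M$. Hence $\Lambda$ can be kept below a constant times $\mu\max|c-c'|$, which tends to zero with $\varepsilon$.

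Repeated integrals from $c_{\mathfrak p}$ and from $c$ differ by a polynomial. Summing over $j$ thus reproduces (5.1) for the full series, with the same integers. The leading coefficient involves only $F_0$ and remains non-zero.

### 5.3 Summary

We have proved the following result.

> **Assume (H1)–(H3). For all sufficiently small $\varepsilon>0$ and every periodic point $\mathfrak p$ of the bifurcation, real or complex:**
>
> **(i)** $\hat Z_{\mathfrak p}$ continues along every path in $\mathbb D$ that avoids the levels, and its branch points, over all sheets, are *exactly* the levels. Each level is reached with fewer than $\mu$ elementary loops, with the non-vanishing singular part (5.1).
>
> **(ii)** If the points of a level are equivalent under symmetries of $f$ and $F$, this singular part is a non-zero half-integer multiple of $\hat Z_{\mathfrak q}$. The series $Z_{\mathfrak p}$ then determines $c_{\mathfrak q}-c_{\mathfrak p}$ and all the ratios $z_{\mathfrak q,k}/z_{\mathfrak q,0}$.
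>
> **(iii)** $Z_{\mathfrak p}$ diverges factorially, at the rate (5.2).

The relation (5.1) also holds for the analytic symbols of subsection 5.2. The example in the introduction shows that (H3) cannot be dropped.

### 5.4 Polynomial kicked maps

For some systems the restriction to nearby orbits can be removed. Consider the quantum map $\hat U=e^{-i\hat p^2/2\hbar}e^{-iV(\hat q)/\hbar}$ with $q\in\mathbb R^d$. Let $V$ be a polynomial of degree $D\ge3$ whose homogeneous part $V_D$ of degree $D$ has no complex critical point other than the origin.

The integral of the diagonal kernel of $\hat U^n$ has exactly the form (2.1), with constant amplitude and phase

$$
W(q_1,\dots,q_n)=\sum_{j=1}^{n}\Big[\tfrac12(q_{j+1}-q_j)^2-V(q_j)\Big],\qquad q_{n+1}=q_1.
$$

Its critical points are all the complex points of period dividing $n$. We assume that they are non-degenerate. They form a bounded set, since $|\nabla V_D(q)|\ge\text{const}\,|q|^{D-1}$ and $D-1>1$.

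Set $f(x;\varepsilon)=\varepsilon^DW(x/\varepsilon)$. This is a polynomial in $(x,\varepsilon)$, and $f_0=-\sum_jV_D(x_j)$ has an isolated critical point of multiplicity $(D-1)^{nd}$. The critical points of $f_\varepsilon$ are those of $W$ multiplied by $\varepsilon$, so they all tend to the origin. Thus (H1)–(H3) hold.

The Borel transforms for $f_\varepsilon$ and for $W$ differ only by a constant factor and by $s\mapsto s/\varepsilon^D$. As $\varepsilon\to0$, the rescaled discs exhaust the plane. Therefore:

> *Statements (i)–(iii) hold for $W$ in the whole complex plane. The ħ-series of a single periodic point detects the actions of all $(D-1)^{nd}$ points of period dividing $n$, however deep they lie in complex phase space.*

Cyclic shifts and the reversal $j\mapsto-j$ preserve $W$. Statement (ii) thus applies to every level made of one orbit and its time reverse.

The Hénon map corresponds to $V=q^3/3-\lambda q$. The product of the Hessian determinants over its $2^n$ critical points is a polynomial in $\lambda$. It is non-zero for large $\lambda$, where $q_j\simeq\pm\sqrt\lambda$. Outside a countable set of values of $\lambda$, the conclusion therefore holds for every $n$.

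## 6. Generic bifurcations of two-freedom systems

We now take $f$ real on real arguments and return to the cases of [1]. The phases are the normal forms given there, with constant factors absorbed and with analytic remainders retained. Points of the same periodic orbit have the same action.

### 6.1 Deformation of the contour

To give a meaning to exponentially small terms, we integrate (2.1) over

$$
\mathcal C=\{x+i\tau\nabla f_\varepsilon(x):\ x\text{ real},\ |x|\le r\},
$$

with $r$ and $\tau$ small and fixed. By Taylor's formula, on $\mathcal C$

$$
\operatorname{Im}f_\varepsilon\ge\tfrac\tau2|\nabla f_\varepsilon(x)|^2,\qquad \operatorname{Re}f_\varepsilon=f_\varepsilon(x)+O\big(\tau^2|\nabla f_\varepsilon(x)|^2\big). \tag{6.1}
$$

On the boundary of $\mathcal C$ we have $\operatorname{Im}f_\varepsilon\ge\eta_1>0$, with $\eta_1$ independent of $\varepsilon$. The decomposition into thimbles [9, 11] gives

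$$
\mathcal I=(2\pi)^{N/2}\sum_{\mathfrak q}n_{\mathfrak q}\int_{c_{\mathfrak q}}e^{is/\hbar}\hat Z_{\mathfrak q}(s)\,ds+O(e^{-\eta_1/\hbar}). \tag{6.2}
$$

The integrals run up to $\operatorname{Im}s=\eta_1$ along parallel rays, tilted slightly to the right of the vertical so that distinct levels lie on distinct lines. The integer $n_{\mathfrak q}$ is the intersection number of $\mathcal C$ with the dual thimble, which lies over the opposite ray.

Three rules follow from (6.1). The first two are standard [19].

- For a real point, $n_{\mathfrak q}=\pm1$. The dual thimble meets $\mathcal C$ only at $\mathfrak q$, and does so transversally.
- For a ghost with $\operatorname{Im}c_{\mathfrak q}\le0$, $n_{\mathfrak q}=0$. The dual thimble misses $\mathcal C$.
- If $|\nabla f_\varepsilon|^2\le Cf_\varepsilon$ on the real ball, then $\operatorname{Re}f_\varepsilon\ge0$ on $\mathcal C$ for small $\tau$. Hence $n_{\mathfrak q}=0$ whenever $\operatorname{Re}c_{\mathfrak q}<0$.

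### 6.2 Extremal, transitional and $\ell=3$ cases

These cases, labelled $\ell=1,2,3$, have two levels. One contains a single point $\mathfrak p$, and the other, $c=c_{\mathfrak p}+\Delta$, contains $\ell$ points. The singularities of $f_0$ are $A_2$, $A_3$ and $D_4$, for which $Q$ is positive definite [17]. Hence $m_{\mathfrak q}=Q(\delta_{\mathfrak p},\delta_{\mathfrak q})$ is $0$ or $\pm1$.

Here $M$ is spanned by $\delta_{\mathfrak p}$ and $v=\sum_{\mathfrak r\in c}m_{\mathfrak r}\delta_{\mathfrak r}$. By (4.6) no $\delta_{\mathfrak q}$ is orthogonal to $M$, so every $m_{\mathfrak q}$ is $\pm1$. Then $\Pi\delta_{\mathfrak q}=\pm v/\ell$, and

$$
L(v)=\pm\,\ell\,z_{\mathfrak q,0}\,[1+O(\varepsilon^\star)].
$$

The $\ell$ points thus add coherently. Darboux's theorem applied to (4.2) gives, at fixed $\varepsilon$, a late-term formula of the Berry–Howls type [8]:

$$
z_{\mathfrak p,k}=\pm\frac{L(v)}{2\pi i}\,\frac{(k-1)!}{\Delta^k}\,\big[1+O(1/k)\big]. \tag{6.3}
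$$

In the extremal case the integral is of Airy type, and the ghost with $\operatorname{Im}c>0$ enters (6.2) [1, 3]. In the transitional case the two ghost points are complex conjugate and have the same action. This action is therefore real, and $n_{\mathfrak q}=0$. For $\ell=3$ there is no ghost.

### 6.3 Stable case $\ell=4$

With $x=\sqrt{2I}(\cos\theta,\sin\theta)$, the phase is $\varepsilon I+(\alpha+\beta\cos4\theta)I^2+\cdots$, where $\beta\ne0$ and $\alpha\ne\pm\beta$. To leading order the two satellite orbits have actions $-\varepsilon^2/[4(\alpha\pm\beta)]$.

Complex conjugation permutes the levels and cannot exchange these two. Both are therefore exactly real, and no ghost enters (6.2). By subsection 5.3, both are nevertheless branch points for the central orbit.

### 6.4 Stable cases $\ell\ge5$

Here

$$
f=\varepsilon I+\sum_{2\le j\le\ell/2}a_j(\varepsilon)I^j+bI^{\ell/2}\cos\ell\theta+O\big(|x|^2(|x|^2+|\varepsilon|)^{(\ell-1)/2}\big), \tag{6.4}
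$$

with $a=a_2(0)\ne0$ and $b\ne0$. The remainder is holomorphic, and its bound holds for complex $x$. Changing the sign of $f$ if necessary, we take $a>0$. We normalise $F(0;0)=1$, and put

$$
\kappa^2=-\frac{\varepsilon}{2a},\qquad c_*=-\frac{\varepsilon^2}{4a}.
$$

The satellites are ghosts for $\varepsilon>0$, where $\kappa$ is imaginary. When $\ell$ is odd their actions are not real (see (6.7) below), so the second rule of subsection 6.1 is insufficient. On the real ball, however,

$$
f\ge C^{-1}|x|^2(\varepsilon+|x|^2),\qquad |\nabla f|\le C|x|(\varepsilon+|x|^2).
$$

The ghost actions are close to $c_*<0$, so the third rule gives $n_{\mathfrak q}=0$. This completes the verification, for untruncated phases, of the dichotomy found in [1].

The two satellite levels almost coincide, and (6.3) must be replaced by a uniform formula. We work in the original two variables and write $I=w^2$. For $\varepsilon>0$ and small $s>0$, the integral of $F\,d^2x/df$ over the oval $f=s$ equals $2\pi\sum_kz_{\mathfrak o,k}s^k/k!$, where $\mathfrak o$ is the central point. It also equals $\int_0^{2\pi}(2wF/\partial_wf)\,d\theta$, evaluated at the small positive root $w$ of $f=s$.

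Since $(-w,\theta)$ and $(w,\theta+\pi)$ are the same point, the small negative root gives the same integral. Averaging the two roots and using the residue theorem, we get

$$
z_{\mathfrak o,k}=k!\int_0^{2\pi}\frac{d\theta}{2\pi}\oint\frac{dw}{2\pi i}\,\frac{wF}{f^{k+1}}, \tag{6.5}
$$

on a small circle around $w=0$. Applying this to $-f$ shows that it holds for $\varepsilon<0$ too, with the convention $z_{\mathfrak o,0}\simeq1/\varepsilon$.

Set $w=\kappa y$. Uniformly in $\theta$ and for $|y|\le2$,

$$
f/c_*=y^2\big[2-y^2+O(|\varepsilon|^{1/2})\big].
$$

The contour can thus be moved to $|y|=1$. On this circle $|2-y^2|\ge1$, with equality only at $y=\pm1$. These two points are non-degenerate saddles, near which $2y^2-y^4\simeq1-4(y\mp1)^2$.

The perturbed saddles lie within $O(|\varepsilon|^{1/2})$ of $\pm1$. Call $c(\theta)$ the value of $f$ at the first one; its value at the second is $c(\theta+\pi)$. Deform the circle locally through them. Outside fixed neighbourhoods of $\pm1$, $|f/c_*|$ exceeds 1 by a fixed amount, so Laplace's method applies uniformly in $\theta$ and $\varepsilon$. Each saddle brings a Gaussian factor $1/(4\sqrt{\pi k})$, and $\kappa^2/c_*=2/\varepsilon$. Hence

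$$
z_{\mathfrak o,k}=\frac{k!}{\varepsilon\sqrt{\pi k}}\int_0^{2\pi}\frac{d\theta}{2\pi}\,c(\theta)^{-k}\big[1+O(k^{-1}+|\varepsilon|^{1/2})\big]. \tag{6.6}
$$

Let $\bar c=c_*[1+O(\varepsilon)]$ be the critical value of $\varepsilon I+\sum a_jI^j$ near $I=\kappa^2$. First-order perturbation of this value gives

$$
c(\theta)=\bar c+b\kappa^\ell\cos\ell\theta+O(|\varepsilon|^{(\ell+1)/2}). \tag{6.7}
$$

The second-order term is $O(|\varepsilon|^{\ell-2})$, which fits in the remainder because $\ell\ge5$. The two satellite actions are $\bar c\pm b\kappa^\ell$ to the same accuracy.

Let $\xi=k\,b\kappa^\ell/\bar c$. When $\xi$ stays bounded, (6.7) gives $c(\theta)^{-k}=\bar c^{\,-k}e^{-\xi\cos\ell\theta}[1+O(|\varepsilon|^{1/2})]$. Integrating over $\theta$, we obtain, uniformly for bounded $\xi$,

$$
\boxed{\,z_{\mathfrak o,k}=\frac{k!}{\varepsilon\sqrt{\pi k}\;\bar c^{\,k}}\Big[J_0(i\xi)+O\big(k^{-1}+|\varepsilon|^{1/2}\big)\Big]\,}, \tag{6.8}
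$$

where $J_0$ is the Bessel function.

In [1], the signature of the ghosts is the term in $\hbar^{\ell-1}$, where $b$ first appears. Equation (6.8) shows that their mean action already governs the growth of the series. Their splitting becomes a leading effect at the order $k\sim|\varepsilon|^{2-\ell/2}$.

For odd $\ell$ on the ghost side, $i\xi$ is real. The coefficients are then modulated by an oscillation, whose first node is at $|\xi|\simeq2.405$. The series of the real orbit thus displays the imaginary part of the ghost actions, although these ghosts are absent from (6.2).

## 7. Conclusion

The shadow found by Lebœuf and Mouchet is a property of every analytic bifurcation satisfying (H1)–(H3), and no classification is needed to establish it. It is also mutual. Each orbit detects the actions of all the others, whether or not they lie on the integration contour, and coincidences of actions cannot hide any of them. For polynomial kicked maps this extends to all complex orbits of a given period.

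Some limits should be kept in mind. For flows, the representation (2.1) is taken as the starting point, as it is in [1]. Continuous families of orbits are excluded by (H1). When inequivalent orbits share an action, (5.1) gives a non-zero integer combination of their series, and not necessarily each series separately. Finally, outside Meyer's list we have not determined which ghosts have $n_{\mathfrak q}\ne0$. For a given integral, that question is addressed by the methods of [14].

## Appendix: Summary table

Actions are given to leading order.

| Case | Leading part of $f$ | Action difference | Ghost in (6.2) | Late terms |
|---|---|---|---|---|
| Extremal | $\frac12p^2+\varepsilon q+\frac13aq^3$ | $\pm\frac43\sqrt{-\varepsilon^3/a}$ | one | (6.3) |
| Transitional | $\frac12p^2+\varepsilon q^2+\frac14aq^4$ | $-\varepsilon^2/a$ | no | (6.3) |
| $\ell=3$ | $\frac12\varepsilon(p^2+q^2)+\frac13b(p^3-3pq^2)$ | $\varepsilon^3/(6b^2)$ | none exists | (6.3) |
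| $\ell=4$ | $\varepsilon I+(\alpha+\beta\cos4\theta)I^2$ | $-\varepsilon^2/[4(\alpha\pm\beta)]$ | no | (5.2) |
| $\ell\ge5$ | (6.4) | $\bar c\pm b\kappa^\ell$ | no | (6.8) |
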